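\documentclass[a4paper,11pt,reqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[width=16cm,height=24cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\FL}{\mathcal{F}L^{\alpha,p}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short construction of rough solutions for the\\
periodic Korteweg--de~Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gubinelli's theorem on rough solutions
of the periodic Korteweg--de~Vries (KdV) equation with data in $\FL$, for all
$1\le p\le\infty$ and $\alpha>\max(-1/p,-1/2)$. The operator bounds are reduced
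to Young's inequality and Schur's test. Existence, uniqueness, Lipschitz
dependence and the distributional equation then all follow from one estimate on
finite sequences.\\[0.4cm]
\textbf{Keywords:} KdV equation; Fourier--Lebesgue spaces; rough paths; Euler scheme.
\end{abstract}

This note is about the initial value problem
\begin{equation}\label{eq:kdv}
\partial_t u+\partial_\xi^3u+\NN(u)=0,\qquad u(0)=u_0,\qquad
\NN(u)=\tfrac12\partial_\xi u^2,
\end{equation}
on the torus $\TT=\RR/2\pi\ZZ$, for data which need not be functions. The method
of Bourgain~\cite{B}, developed by Kenig--Ponce--Vega~\cite{KPV} and
Colliander--Keel--Staffilani--Takaoka--Tao~\cite{CKSTT}, solves it in $H^\alpha$
for $\alpha\ge-1/2$. Normal forms give an elementary theory in $L^2$
(Babin--Ilyin--Titi~\cite{BIT}) and, together with modified Bourgain spaces,
reach small data with $\alpha>-2/3$ (McConnell--Oh~\cite{MO}). Complete
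integrability reaches $H^{-1}$ (Kappeler--Topalov~\cite{KT}) and also applies to
Fourier--Lebesgue data (Kappeler--Molnar~\cite{KM}).

Gubinelli~\cite{G} treated~\eqref{eq:kdv} as a rough differential equation,
driven by the first two iterated integrals $X,X^2$ of the nonlinearity along the
Airy flow. This point of view has since been developed for modulated dispersion,
in regimes where the first integral suffices~\cite{CGLLO}. The main theorem of
\cite{G} (Theorem~5 there) provides a unique local solution in $\FL$ with a
prescribed second order expansion, which depends in a Lipschitz way on $X$, $X^2$
and the initial condition. We reprove it as Theorem~\ref{th:main} below, in the
whole range of exponents. In terms of distributions it has the following
consequence, which is Theorem~1 of~\cite{G}. Here $P_N$ keeps the frequencies
$|k|\le N$.

\begin{theorem}\label{th:intro}
Let $1\le p\le\infty$, $\alpha>\max(-1/p,-1/2)$ and $u_0\in\FL$. There are $T>0$
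and a bounded path $u:[0,T]\to\FL$ with $u(0)=u_0$ such that $\NN(P_Nu)$ has a
limit $\NN(u)$ in the sense of distributions on $[0,T]\times\TT$, and
\eqref{eq:kdv} holds. The path $u$ is norm continuous if $p<\infty$. If
$p=\infty$ it is weak-$*$ continuous, and it is norm continuous when
$|k|^\alpha\hat u_0(k)\to0$.
\end{theorem}

In~\cite{G} norm continuity of $u$ is asserted for all data also when $p=\infty$.
That assertion is false (Remark~\ref{rem:infty}), so the qualification above is
needed. Theorem~\ref{th:main} needs no such qualification.

The proof in~\cite{G} has two parts. In the first, several multipliers are
estimated at particular values of $p$ and the results are interpolated. In the
second, the sewing map of~\cite{G04} is used to set up a fixed point problem in a
space of controlled paths; for the Lipschitz dependence the reader is referred
to~\cite{G04}. We simplify both parts.

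For the first part we divide the Fourier coefficients by $|k|^{1/2}$, which is
the usual symplectic normalization. The size of each symbol then depends on the
resonance functions alone. One integration bounds the symbol of $X^2$ by a
product of two bilinear symbols plus a symmetric one, and Schur's test handles
the latter for all $p$ at once, with no comparison of its frequencies.

For the second part we use no sewing map, controlled paths or fixed point.
We prove one a priori bound for approximate solutions on a finite set of times,
with constants independent of the Banach space. When it is applied to pairs, in
the norm $\max(|a|,|\tilde a|,|a-\tilde a|/\eps)$, the statement that a pair is
bounded says that its components are $O(\eps)$ apart. This gives existence,
uniqueness and Lipschitz dependence without any separate estimate of differences.
Applied to another pair, the same bound gives the convergence of $\NN(P_Nu)$.

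The operators $X,X^2$ and the identity~\eqref{eq:dR} are taken from~\cite{G}. The
use of discrete a priori bounds is due to Davie~\cite{D}, and \cite{G} already
remarks that existence could be obtained in this way. Davie also gets Lipschitz
dependence on the initial point by applying his bound to the linearized scheme;
our use of pairs is a finite difference form of that idea. The deletion of points
in Lemma~\ref{lem:apriori} is Young's argument~\cite{Y}; compare the discrete
sewing lemma of Liu--Tindel~\cite{LT}. No result of these papers is assumed.

\paragraph{Plan.}
Sect.~\ref{sec:form} introduces the operators and proves the a priori bound.
Sect.~\ref{sec:rough} states the main theorem and deduces Theorem~\ref{th:intro}
from it. The operator bounds are proved in Appendix~\ref{app:op} and the main
theorem in Appendix~\ref{app:main}.

\paragraph{Notations.}
Frequencies range over $\ZZ_*=\ZZ\setminus\{0\}$, and $\ell^p_\beta$ is the space
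of sequences on $\ZZ_*$ with $|k|^\beta y(k)\in\ell^p$. The space $\FL$ consists
of the real distributions $f=\sum_{k\ne0}\hat f(k)e^{ik\xi}$ with
$\hat f\in\ell^p_\alpha$; we also write $\FF f=\hat f$. Norms of vectors and of
multilinear operators are denoted by $|\cdot|$, and $X(a)$ stands for
$X(a,\dots,a)$. For $s\le u\le t$ we put
\[
\delta v_{ts}=v_t-v_s,\qquad \delta R_{tus}=R_{ts}-R_{tu}-R_{us},\qquad
\|R\|_\mu=\sup_{s<t}\frac{|R_{ts}|}{(t-s)^\mu}.
\]
Finally $\langle x\rangle=(1+x^2)^{1/2}$, $q'$ is the exponent conjugate to $q$,
and $|\pi|$ is the mesh of a partition $\pi$.

\section{Setting of the problem}\label{sec:form}

Let $U(t)=e^{-t\partial_\xi^3}$, which multiplies $\hat f(k)$ by $e^{ik^3t}$. For
$v_t=U(-t)u(t)$, eq.~\eqref{eq:kdv} formally becomes $\partial_tv=\dot X_t(v)$,
where
\[
\dot X_t(f_1,f_2)=-\tfrac12U(-t)\,\partial_\xi\big[U(t)f_1\cdot U(t)f_2\big].
\]
(The opposite sign is used in~\cite{G}. This amounts to changing $u$ into $-u$.)

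\subsection{The iterated integrals}

For trigonometric polynomials and $0\le s\le t\le1$ set
\[
X_{ts}(f_1,f_2)=\int_s^t\dot X_r(f_1,f_2)\,dr,\qquad
X^2_{ts}(f_1,f_2,f_3)=2\int_s^t\dot X_r\big(f_1,X_{rs}(f_2,f_3)\big)\,dr.
\]
Splitting the integrals at an intermediate time $u$ shows that
\begin{equation}\label{eq:chen}
\delta X_{tus}=0,\qquad
\delta X^2_{tus}(f_1,f_2,f_3)=2X_{tu}\big(f_1,X_{us}(f_2,f_3)\big).
\end{equation}
Since $k^3-k_1^3-k_2^3=3kk_1k_2$ when $k=k_1+k_2$, the Fourier coefficients are
\begin{align}
\FF X_{ts}(f_1,f_2)(k)
&=-\frac{ik}2\sum_{k_1+k_2=k}I(3kk_1k_2)\,\hat f_1(k_1)\hat f_2(k_2),
\label{eq:X}\\
\FF X^2_{ts}(f_1,f_2,f_3)(k)
&=-\frac k2\sum_{k_1+k_2+k_3=k}n\,J(\omega_1,\omega_2)\,
\hat f_1(k_1)\hat f_2(k_2)\hat f_3(k_3).\label{eq:X2}
\end{align}
Here $n=k_2+k_3$, $\omega_1=3kk_1n$, $\omega_2=3nk_2k_3$ and
\[
I(\omega)=\int_s^te^{-i\omega r}dr,\qquad
J(\omega_1,\omega_2)=\int_s^t\!\int_s^re^{-i\omega_1r-i\omega_2r'}dr'\,dr .
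\]
For general arguments we take \eqref{eq:X} and~\eqref{eq:X2} as definitions.

From now on $1/3<\gamma\le1/2$. A \emph{driver} on a Banach space $V$ is a family
of bounded symmetric bilinear maps $X_{ts}$ and bounded trilinear maps $X^2_{ts}$
on $V$, for $0\le s\le t\le1$, which satisfies~\eqref{eq:chen} and has finite
\emph{size} $\max(\|X\|_\gamma,\|X^2\|_{2\gamma})$.

\begin{lemma}\label{lem:op}
Suppose that $1\le p\le\infty$ and
\begin{equation}\label{eq:H}
\alpha\ge-\tfrac12,\qquad \alpha>3\gamma-1-\tfrac1p .
\end{equation}
Then \eqref{eq:X} and~\eqref{eq:X2} define a driver on $\FL$, of size at most
$K_0=K_0(\alpha,p,\gamma)$. The series converge absolutely, and the same bounds
hold when every term is replaced by its modulus.
\end{lemma}

The proof is in Appendix~\ref{app:op}. The pairs $(\gamma,\alpha)$ admitted in
Theorem~5 of~\cite{G} are those which satisfy~\eqref{eq:H} with $\alpha>-1/2$.
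So we cover that range and, for $p<2$, also the endpoint $\alpha=-1/2$.

\subsection{A discrete a priori bound}

Given a driver and a $V$-valued function $v$ on a set of times, define
\[
v^\sharp_{ts}=\delta v_{ts}-X_{ts}(v_s),\qquad
R_{ts}=\delta v_{ts}-X_{ts}(v_s)-X^2_{ts}(v_s).
\]
We call $v:[0,T]\to V$ a \emph{solution} if $R_{ts}=o(t-s)$ uniformly as
$t-s\to0$. We say that a function on a finite set $\pi=\{0=t_0<t_1<\cdots\}$ has
\emph{defect at most $\eta$} if $|R_{t_{i+1}t_i}|\le\eta\,(t_{i+1}-t_i)$ for all
$i$.

\begin{lemma}\label{lem:apriori}
For $K\ge1$ there are $T\in(0,1]$ and $L$, depending only on $K$ and $\gamma$,
such that the following holds for every Banach space and every driver of size at
most $K$.
\begin{enumerate}
\item[(a)] If $v$ is defined on a finite set $\pi\subset[0,T]$, has defect at
most $\eta\le K$, and $|v_0|\le K$, then
\[
|v_t|\le L,\qquad |R_{ts}|\le\eta\,(t-s)+L(t-s)^{3\gamma}
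\qquad(s\le t\text{ in }\pi).
\]
\item[(b)] If $v$ is a solution on $[0,T]$ and $|v_0|\le K$, then
\[
\sup_t|v_t|+\|\delta v\|_\gamma+\|v^\sharp\|_{2\gamma}+\|R\|_{3\gamma}\le L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Below $C$ and $C_1$ depend only on $K$ and $\gamma$. By~\eqref{eq:chen} and the
symmetry of $X$,
\begin{equation}\label{eq:dR}
\delta R_{tus}=2X_{tu}(v_s,v^\sharp_{us})+X_{tu}(\delta v_{us},\delta v_{us})
+X^2_{tu}(v_u)-X^2_{tu}(v_s).
\end{equation}
The right side does not involve $v_t$. This allows us to prove, by induction on
$m$, that
\begin{equation}\label{eq:ind}
|R_{ts}|\le2K(t-s)\qquad\text{for all } s\le t\le t_m\text{ in }\pi .
\end{equation}
The case $m=0$ is trivial. Assume~\eqref{eq:ind} up to $t_{m-1}$. Taking $s=0$
gives $|v_u|\le C$ for $u\le t_{m-1}$. Since $2\gamma\le1$, we then have
$|v^\sharp_{us}|\le C(u-s)^{2\gamma}$ and $|\delta v_{us}|\le C(u-s)^\gamma$ for
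$s\le u\le t_{m-1}$. So~\eqref{eq:dR} gives
\[
|\delta R_{tus}|\le C(t-s)^{3\gamma}\qquad(s<u<t\le t_m).
\]
Fix $s<t\le t_m$. Consider the sum of $R$ over the steps of $\pi$ between $s$ and
$t$, and delete the interior points one at a time. When $j$ of them remain, one
has its two neighbours at most $2(t-s)/j$ apart, and deleting it changes the sum
by at most $C(2(t-s)/j)^{3\gamma}$. The initial sum has norm at most
$\eta(t-s)$ and the final one is $R_{ts}$. As $\sum_jj^{-3\gamma}<\infty$,
\[
|R_{ts}|\le\eta\,(t-s)+C_1(t-s)^{3\gamma}.
\]
If $T$ is chosen so that $C_1T^{3\gamma-1}\le K$, this implies~\eqref{eq:ind} up
to $t_m$, and (a) follows.

A solution has arbitrarily small defect on sufficiently fine partitions
containing two given times. Hence (a) bounds $\sup_t|v_t|$ and $\|R\|_{3\gamma}$.
The other two terms in (b) are bounded through $v^\sharp_{ts}=X^2_{ts}(v_s)+R_{ts}$
and $\delta v_{ts}=X_{ts}(v_s)+v^\sharp_{ts}$, after enlarging $L$.
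\end{proof}

\section{Rough solutions}\label{sec:rough}

\begin{theorem}\label{th:main}
Let $K\ge1$, and let $T,L$ be the constants of Lemma~\ref{lem:apriori} for $4K$.
For every driver $(X,X^2)$ of size at most $K$ on a Banach space $V$, and every
$v_0\in V$ with $|v_0|\le K$, there is a unique path $v:[0,T]\to V$ starting from
$v_0$ such that
\[
v_t=v_s+X_{ts}(v_s)+X^2_{ts}(v_s)+o(t-s),\qquad 0\le s\le t\le T.
\]
This path is $\gamma$-H\"older continuous. If $\tilde v$ corresponds to other
such data $(\tilde X,\tilde X^2,\tilde v_0)$, then
\begin{multline}\label{eq:lip}
\sup_t|v_t-\tilde v_t|+\|\delta(v-\tilde v)\|_\gamma
+\|v^\sharp-\tilde v^\sharp\|_{2\gamma}\\
\le L\max\big(|v_0-\tilde v_0|,\ \|X-\tilde X\|_\gamma,\
\|X^2-\tilde X^2\|_{2\gamma}\big).
\end{multline}
Under~\eqref{eq:H} all this applies to the KdV driver on $V=\FL$, with $T$
depending only on $\alpha,p,\gamma$ and $|v_0|$.
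\end{theorem}

The proof is in Appendix~\ref{app:main}. The left side of~\eqref{eq:lip} controls
the distance between $(v,v,v^\sharp)$ and $(\tilde v,\tilde v,\tilde v^\sharp)$ in
the space $\mathcal Q_\gamma$ of~\cite{G}. Thus~\eqref{eq:lip} is the local
Lipschitz continuity of the solution map stated there.

\begin{corollary}\label{cor:dist}
Assume~\eqref{eq:H}. Let $v$ be the solution for the KdV driver with $v_0=u_0$,
and let $u(t)=U(t)v_t$. Then for every $\psi\in C^\infty([0,T]\times\TT)$
\begin{equation}\label{eq:weak}
\lim_{N\to\infty}\int_0^T\langle\NN(P_Nu),\psi\rangle\,dt
=\int_0^T\langle u,(\partial_t+\partial_\xi^3)\psi\rangle\,dt
-\langle u(T),\psi(T)\rangle+\langle u_0,\psi(0)\rangle .
\end{equation}
\end{corollary}

\begin{proof}
Let $V=\FL$ and $K=\max(1,K_0,|u_0|)$. Put $W^N_t=\int_0^t\dot X_r(P_Nv_r)\,dr$,
an ordinary integral, and
\[
Y_{ts}(f_1,f_2)=X_{ts}(P_Nf_1,P_Nf_2),\quad
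Y^2_{ts}(f_1,f_2,f_3)=2\int_s^t\dot X_r\big(P_Nf_1,P_NX_{rs}(f_2,f_3)\big)\,dr .
\]
These operators are the series \eqref{eq:X} and~\eqref{eq:X2} restricted to
$|k_1|,|k_2|\le N$ and to $|k_1|,|n|\le N$ respectively. By Lemma~\ref{lem:op}
they obey the same bounds as $X$ and $X^2$. Moreover $\delta Y=0$ and
$\delta Y^2_{tus}(f_1,f_2,f_3)=2Y_{tu}(f_1,X_{us}(f_2,f_3))$. Give $V\times V$
the maximum norm, and let the $V\times V$-valued maps $(X,Y)$ and $(X^2,Y^2)$ act
on the first components of their arguments. They form a driver of size at most
$K$. The pair $(v,W^N)$ is a solution for this driver: for fixed $N$, both
$\delta W^N_{ts}-Y_{ts}(v_s)$ and $Y^2_{ts}(v_s)$ are $O((t-s)^{1+\gamma})$.
Lemma~\ref{lem:apriori}(b) therefore gives, uniformly in $N$,
\[
|W^N_t|\le L,\qquad
|\delta W^N_{ts}-Y_{ts}(v_s)-Y^2_{ts}(v_s)|\le L(t-s)^{3\gamma}.
\]
Subtract the corresponding expansion of $v$ and sum over a partition
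$\pi=\{t_i\}$ of $[0,t]$:
\[
\Big|W^N_t-(v_t-v_0)-\sum_i\big[(Y-X)_{t_{i+1}t_i}(v_{t_i})
+(Y^2-X^2)_{t_{i+1}t_i}(v_{t_i})\big]\Big|\le2L|\pi|^{3\gamma-1}.
\]
For fixed $\pi$, each Fourier coefficient of the sum tends to $0$ as
$N\to\infty$, because the series \eqref{eq:X} and~\eqref{eq:X2} converge
absolutely. Letting $|\pi|\to0$ afterwards, we see that $W^N_t\to v_t-v_0$
coefficientwise, while $W^N_t$ stays bounded in $V$.

Finally $\NN(P_Nu(t))=-U(t)\partial_tW^N_t$. With $\chi(t)=U(-t)\psi(t)$, the
integral on the left of~\eqref{eq:weak} thus equals
$\int_0^T\langle W^N_t,\partial_t\chi\rangle\,dt-\langle W^N_T,\chi(T)\rangle$.
Dominated convergence and the identity
$\partial_t\chi=U(-t)(\partial_t+\partial_\xi^3)\psi$ give~\eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:intro}]
Since $\alpha>-1/p$, condition~\eqref{eq:H} holds for $\gamma$ close to $1/3$.
Eq.~\eqref{eq:weak} says that $\NN(P_Nu)$ converges and that \eqref{eq:kdv} holds.
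The path $u$ is bounded and has continuous Fourier coefficients, so it is weak-$*$
continuous when $p=\infty$. Let $V_0$ be the closure of the trigonometric
polynomials in $\FL$. It is the whole space if $p<\infty$, and is defined by
$|k|^\alpha\hat f(k)\to0$ if $p=\infty$. The operators $X,X^2$ preserve
trigonometric polynomials, so they form a driver on $V_0$. Hence $v$ stays in
$V_0$ if it starts there. As $U$ is a strongly continuous group of isometries of
$V_0$, the path $u$ is then norm continuous.
\end{proof}

\begin{remark}\label{rem:infty}
Let $p=\infty$, $\alpha>1$ and $\hat u_0(k)=|k|^{-\alpha}$. The space
$\ell^\infty_\alpha$ is closed under convolution, so any bounded distributional
solution satisfies $\hat u(t,k)=e^{ik^3t}\hat u_0(k)+O(t|k|^{1-\alpha})$. At
$t=\pi/k^3$ this gives $|u(t)-u_0|\ge2-O(k^{-2})$. Hence no solution is norm
continuous at $t=0$. The same phenomenon is observed in~\cite{KM} for
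$-1/2<\alpha\le0$.
\end{remark}

\begin{remark}
Uniqueness also holds among continuous paths $v$ for which $R_{ts}=o(t-s)$ is
only assumed as $t\downarrow s$, for each fixed $s$. Indeed, let $w^r$ be the
solution of Theorem~\ref{th:main} started from $v_r$ at time $r$. Let
$s\le r\le r'\le t$, with $t-s$ small in terms of $K$ and $\sup|v|$. Then
\eqref{eq:lip} and Lemma~\ref{lem:apriori}(b) give
\[
|w^{r'}_t-w^r_t|\lesssim|v_{r'}-w^r_{r'}|\lesssim|R_{r'r}|+(r'-r)^{3\gamma}.
\]
So $r\mapsto w^r_t$ is continuous with zero right derivative, hence constant.
Thus $v_t=w^s_t$, and $v$ is a solution in the uniform sense.
\end{remark}

\appendix

\section{Bounds for the operators}\label{app:op}

We prove Lemma~\ref{lem:op}. Put $\sigma=\alpha+\frac12$, $\theta=\frac12-\gamma$
and $F=\ell^p_\sigma$. The hypotheses become
\begin{equation}\label{eq:H2}
\sigma\ge0,\qquad 0\le\theta<\tfrac16,\qquad \tfrac1p+\sigma+3\theta>1 .
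\end{equation}
We shall use the following consequence of H\"older's inequality:
\begin{equation}\label{eq:emb}
\ell^{r_1}_\beta\subset\ell^{r_2}\qquad\text{if }\beta\ge0\text{ and }
\tfrac1{r_2}<\tfrac1{r_1}+\beta .
\end{equation}

\paragraph{The symbols.}
Write $\hat f_j(k)=|k|^{1/2}y_j(k)$, so that $|f_j|=\|y_j\|_F$, and normalize the
outputs in the same way. The symbols in \eqref{eq:X} and~\eqref{eq:X2} then have
moduli
\[
\tfrac12|kk_1k_2|^{1/2}\,|I(3kk_1k_2)|\qquad\text{and}\qquad
\tfrac16|\omega_1\omega_2|^{1/2}\,|J(\omega_1,\omega_2)| .
\]
Let $h=t-s\le1$. From $|I(\omega)|\le\min(h,2/|\omega|)$ we get
$|I(\omega)|\lesssim h^\beta\langle\omega\rangle^{\beta-1}$ for $0\le\beta\le1$.
With $\beta=\gamma$, the first symbol is $\lesssim h^\gamma|kk_1k_2|^{-\theta}$.

The second symbol vanishes if $n=0$. Otherwise let $\{\lambda,\mu\}$ be
$\{\omega_1,\omega_2\}$ ordered so that $0<|\lambda|\le|\mu|$. In $J$, integrate
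first in the variable which carries the frequency $\mu$. This gives
\[
|J|\le|\mu|^{-1}\big(|I(\lambda)|+|I(\lambda+\mu)|\big).
\]
Now take $\beta=2\gamma$ and use $|\lambda/\mu|^{1/2}\le|\lambda/\mu|^\theta\le1$:
\begin{equation}\label{eq:key}
|\omega_1\omega_2|^{1/2}|J|\lesssim h^{2\gamma}
\big(|\omega_1\omega_2|^{-\theta}+\langle\omega_1+\omega_2\rangle^{-2\theta}\big).
\end{equation}
Also $\omega_1+\omega_2=k^3-k_1^3-k_2^3-k_3^3=3abc$, where $a=k_2+k_3$,
$b=k_1+k_3$ and $c=k_1+k_2$. For nonnegative sequences define
\begin{align*}
A(y_1,y_2)(k)&=\sum_{k_1+k_2=k}|kk_1k_2|^{-\theta}\,y_1(k_1)y_2(k_2),\\
B(y_1,y_2,y_3)(k)&=\sum_{k_1+k_2+k_3=k}\langle abc\rangle^{-2\theta}\,
y_1(k_1)y_2(k_2)y_3(k_3).
\end{align*}
We have shown that $X_{ts}$ is dominated, term by term, by a multiple of
$h^\gamma A(|y_1|,|y_2|)$, and $X^2_{ts}$ by a multiple of
$h^{2\gamma}[A(|y_1|,A(|y_2|,|y_3|))+B(|y_1|,|y_2|,|y_3|)]$. It suffices to prove
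that $A$ and $B$ are bounded on $F$. All the series in~\eqref{eq:chen} then
converge absolutely, so these identities between symbols extend from
trigonometric polynomials to $\FL$.

\paragraph{Bound for $A$.}
The claim is that
$\ell^p_{\sigma+\theta}*\ell^p_{\sigma+\theta}\subset\ell^p_{\sigma-\theta}$, the
zero mode being discarded. If $\sigma\ge\theta$, then
$|k|\le2\max(|k_1|,|k_2|)$ gives
\[
|k|^{\sigma-\theta}|k_1k_2|^{-\sigma-\theta}\lesssim
|k_1|^{-\sigma-3\theta}+|k_2|^{-\sigma-3\theta}.
\]
We conclude from $\ell^p_{\sigma+3\theta}\subset\ell^1$ and
$\ell^1*\ell^p\subset\ell^p$. If $\sigma<\theta$, choose $r\in(1,2)$ with
\[
\tfrac12\big(1+\tfrac1p+\sigma-\theta\big)<\tfrac1r<\tfrac1p+\sigma+\theta .
\]
This is possible: the left end is less than $1$, and by~\eqref{eq:H2} the right
end exceeds both $1/2$ and the left end. With $1/\rho=2/r-1$, Young's inequality
and~\eqref{eq:emb} give
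\[
\ell^p_{\sigma+\theta}*\ell^p_{\sigma+\theta}\subset\ell^r*\ell^r
\subset\ell^\rho\subset\ell^p_{\sigma-\theta}.
\]

\paragraph{Bound for $B$.}
Take $q=1$ if $\theta=0$, and otherwise take $q$ with
$1-3\theta<1/q<\min(1,1/p+\sigma)$. Let $g(m)=|m|^{-2\theta}$ for $m\ne0$ and
$g(0)=0$. By \eqref{eq:H2} and~\eqref{eq:emb},
\[
F\subset\ell^q\subset\ell^2,\qquad g\in\ell^{3q'/2}.
\]
The terms of $B$ with $a=0$ add up to at most
$y_1(k)\|y_2\|_{\ell^2}\|y_3\|_{\ell^2}$, which has the required bound in $F$.
The same holds for $b=0$ and for $c=0$.

The remaining terms have symbol at most $M=g(a)g(b)g(c)$, which is symmetric in
$k_1,k_2,k_3$. Since $|k|^\sigma\lesssim\sum_j|k_j|^\sigma$, it is enough to show
that the matrix
\[
G(k,k_1)=\sum_{k_2+k_3=k-k_1}M\,y_2(k_2)y_3(k_3)
\]
acts on $\ell^p$ with norm $\lesssim\|y_2\|_{\ell^q}\|y_3\|_{\ell^q}$. Fix either
$k$ or $k_1$. Summing $G$ over the other index amounts to summing
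$My_2(k_2)y_3(k_3)$ over $(k_2,k_3)$. In both cases $(k_2,k_3)\mapsto(b,c)$ is
injective, and $a$ is determined by
\[
a+b+c=2k\qquad\text{or by}\qquad -a+b+c=2k_1 .
\]
As $g$ is even, Young's inequality
$\ell^{3/2}*\ell^{3/2}*\ell^{3/2}\subset\ell^\infty$, applied to $g^{q'}$, gives
\[
\|M\|_{\ell^{q'}(k_2,k_3)}\le\|g\|_{\ell^{3q'/2}}^3 ;
\]
for $q=1$ this is just $M\le1$. By H\"older's inequality, all row sums and all
column sums of $G$ are $\lesssim\|y_2\|_{\ell^q}\|y_3\|_{\ell^q}$. Schur's test
gives the bound on $\ell^p$ for every $1\le p\le\infty$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

For $\eps>0$, let $V_\eps$ be $V\times V$ with the norm
\[
|(a,\tilde a)|=\max\big(|a|,\ |\tilde a|,\ |a-\tilde a|/\eps\big).
\]
Take two drivers of size at most $K$ with
$\|X-\tilde X\|_\gamma\le\eps$ and $\|X^2-\tilde X^2\|_{2\gamma}\le\eps$. Acting
componentwise, they form a driver on $V_\eps$ of size at most $4K$. Indeed, for
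arguments in the unit ball of $V_\eps$, changing first the operator and then one
argument at a time gives
\[
|X^2_{ts}(a,b,c)-\tilde X^2_{ts}(\tilde a,\tilde b,\tilde c)|
\le(1+3K)\,\eps\,(t-s)^{2\gamma},
\]
and similarly for $X$. So Lemma~\ref{lem:apriori} applies in $V_\eps$, with $T$
and $L$ independent of $\eps$.

In particular, consider a single driver. Let $v,\tilde v$ be defined on a
partition $\pi$ of $[0,T]$, start from $v_0$, and have defect at most $\eps\le1$.
The pair $(v,\tilde v)$ has defect at most $2$ in $V_\eps$, so
Lemma~\ref{lem:apriori}(a) bounds its norm by $L$. Hence
\begin{equation}\label{eq:compare}
|v_t-\tilde v_t|\le L\eps\qquad(t\in\pi).
\end{equation}

\paragraph{Uniqueness.}
For any $\eps$ and $t$, two solutions have defect at most $\eps$ on a
sufficiently fine partition containing $t$. By~\eqref{eq:compare} they coincide.

\paragraph{Existence.}
For a partition $\pi$ of $[0,T]$, define $v^\pi$ on $\pi$ by $v^\pi_0=v_0$ and
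\[
v^\pi_{t_{i+1}}=v^\pi_{t_i}+X_{t_{i+1}t_i}(v^\pi_{t_i})
+X^2_{t_{i+1}t_i}(v^\pi_{t_i}).
\]
It has defect $0$, so its remainder satisfies
$|R^\pi_{ts}|\le L(t-s)^{3\gamma}$ on $\pi$. Therefore, if $\pi'\supset\pi$, the
restriction of $v^{\pi'}$ to $\pi$ has defect at most $L|\pi|^{3\gamma-1}$. Once
this number is at most $1$, \eqref{eq:compare} gives
\[
|v^{\pi'}_t-v^\pi_t|\le L^2|\pi|^{3\gamma-1}\qquad(t\in\pi).
\]
Order the partitions by inclusion. For each $t\in[0,T]$ the values $v^\pi_t$,
$\pi\ni t$, form a Cauchy net; call its limit $v_t$. The bound
$|R_{ts}|\le L(t-s)^{3\gamma}$ passes to the limit for all $s\le t$. So $v$ is a
solution, and it is $\gamma$-H\"older by Lemma~\ref{lem:apriori}(b).

\paragraph{Lipschitz dependence.}
Let $\eps$ be any number larger than the maximum in~\eqref{eq:lip}. The pair
$(v,\tilde v)$ is a solution in $V_\eps$ whose initial value has norm at most
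$K$. The bound of Lemma~\ref{lem:apriori}(b) for this pair, read on the third
entry of the norm, says that the left side of~\eqref{eq:lip} is at most $L\eps$.
This proves~\eqref{eq:lip}.

The last assertion of the theorem follows from Lemma~\ref{lem:op}, with
$K=\max(1,K_0,|v_0|)$. \qed

\end{document}
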